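\documentclass[reqno,11pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}
\usepackage[noabbrev,capitalize,nameinlink]{cleveref}
\crefname{equation}{}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}

\title{Joints tightened greedily}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{joint} of a set of lines in $\RR^3$ is a common point of three of the lines that are not coplanar.
Yu and Zhao showed that $L$ lines have at most $(\sqrt2/3)L^{3/2}$ joints, with the best possible constant, and they obtained the corresponding bound in every dimension and over every field.
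We give a short proof of their theorem in this generality.

Earlier proofs balance a system of parameters, attached to the joints, that governs where a polynomial is made to vanish.
We need no such parameters.
We raise the order of vanishing at one joint at a time, and choose that joint by the pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}

Let $\FF$ be any field and let $d \ge 2$.
A point of $\FF^d$ is a \emph{joint} of a set of lines if it lies on $d$ of the lines whose directions are linearly independent.
The joints problem is to find how many joints $L$ lines can have.
It was posed by Chazelle et al.~\cite{CEGPSSS92}, to whom the standard construction is also due.

\begin{example} \label{ex:tight}
Over a large enough field, consider $k$ hyperplanes in general position.
Any $d-1$ of them meet in a line, and any $d$ of them meet in a joint of these lines.
This gives $\binom{k}{d-1}$ lines with $\binom{k}{d}$ joints.
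\end{example}

Guth and Katz~\cite{GK10}, adapting Dvir's polynomial method~\cite{Dvir09}, showed that $L$ lines in $\RR^3$ have $O(L^{3/2})$ joints.
The bound $O_d(L^{d/(d-1)})$ in $\RR^d$ is due to Kaplan, Sharir, and Shustin~\cite{KSS10} and to Quilodr\'an~\cite{Qui09}, and it holds over all fields (see~\cite{CI14}).
Yu and Zhao~\cite{YZ23} then found the optimal constant: the following bound agrees with \cref{ex:tight} up to a factor tending to $1$ as $k \to \infty$.
The purpose of this note is to give a simpler proof of it.

\begin{theorem}[Main theorem~\cite{YZ23}] \label{thm:main}
If $L$ lines in $\FF^d$ have $J$ joints, then
\[
J \le \frac{(d-1)!^{1/(d-1)}}{d} L^{d/(d-1)}.
\]
\end{theorem}

The proof in~\cite{YZ23} assigns a parameter to every joint and to every incidence, and establishes a vanishing lemma for compatible integer choices of these parameters.
It then passes to real parameters and, on each connected component of the configuration, balances them by solving a variational problem.
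Tidor, Yu, and Zhao~\cite{TYZ22} extended the theorem to varieties.
There the parameters at the joints are called \emph{handicaps}, and they are balanced by a discrete version of the same argument.
The handicap method also underlies the hypergraph joints theorem of Chao and Yu~\cite{CY24}, which contains \cref{thm:main}.
By a more elaborate form of the argument in~\cite{YZ23}, Chao and Yu~\cite{CY23} proved Guth's conjecture~\cite[Section 2.5]{Guth16} that \cref{ex:tight} is exactly optimal.
We do not recover these stronger results.

Our proof starts with the space of all polynomials of degree at most $n$ and shrinks it to zero.
Each step raises the order of vanishing at a single joint.
Counting roots along the lines shows that, whatever the current space is, some joint can be raised by imposing few linear conditions.
The total number of conditions spent at any one joint is then at most the number of lattice points in a fixed cube, and comparing with the dimension of the original space gives the theorem.
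There are no handicaps, no variational problem, and no reduction to connected configurations.

Several ingredients come from earlier work.
Vanishing to high order was used for the finite field Kakeya problem in~\cite{DKSS13} and for joints by Zhang~\cite{Zhang}.
The root count in \cref{lem:line} is essentially Zhang's B\'ezout-type inequality~\cite[Section 3]{Zhang}, and it also appears inside the vanishing lemma of~\cite{YZ23}.
Orders of vanishing along lines are used in~\cite{CY23}.
Visiting the joints one at a time and counting only the new conditions is an idea from~\cite{TYZ22}, where the order of the visits is fixed in advance by the handicaps.
What is new here, to our knowledge, is to let the current space of polynomials select the next joint.
This works because the AM--GM inequality for the size of a box holds in each degree separately (\cref{lem:box}, an elementary fact for which we claim no novelty).

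The whole proof is in \cref{sec:proof}, and it relies on none of the results above.

\section{Proof of the main theorem} \label{sec:proof}

Let $\cL$ be a set of $L$ lines in $\FF^d$, and let $\cJ$ be its set of $J$ joints.
We may assume that $J \ge 1$.
For each joint $p$, fix $d$ lines of $\cL$ through $p$ with linearly independent directions.
As in~\cite{YZ23}, we reserve the notation $p \in \ell$ for these $d$ lines.

For a point or line $X$, let $I_X \subseteq \FF[x_1, \dots, x_d]$ be the ideal generated by the polynomials of degree one that vanish on $X$.
For a nonzero vector space $V$ of polynomials, the \emph{order of vanishing} $m_X = m_X(V)$ is the largest $m \ge 0$ with $V \subseteq I_X^m$.
In any affine coordinates in which $X$ is given by $x_1 = \cdots = x_r = 0$, we have $I_X = (x_1, \dots, x_r)$.
So $m_X$ is the least value of $\omega_1 + \cdots + \omega_r$ over all monomials $x_1^{\omega_1} \cdots x_d^{\omega_d}$ that occur in members of $V$.
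In particular, $m_p \ge m_\ell$ whenever $p \in \ell$.

\begin{lemma} \label{lem:line}
Let $V$ be a nonzero space of polynomials of degree at most $n$.
Then every $\ell \in \cL$ satisfies
\[
\sum_{p : p \in \ell} (m_p - m_\ell) \le n.
\]
\end{lemma}

\begin{proof}
Choose coordinates in which $\ell$ is the $x_1$-axis, and view polynomials as having variables $x_2, \dots, x_d$ and coefficients in $\FF[x_1]$.
Some $g \in V$ has a nonzero term $h(x_1)\, x_2^{\omega_2} \cdots x_d^{\omega_d}$ with $\omega_2 + \cdots + \omega_d = m_\ell$.
Let $p = (c, 0, \dots, 0)$ be a joint on $\ell$.
When $g$ is expanded in $x_1 - c, x_2, \dots, x_d$, all its monomials have degree at least $m_p$, so $(x_1 - c)^{m_p - m_\ell}$ divides $h$.
Distinct joints give distinct values of $c$, and $\deg h \le n$.
\end{proof}

For $b_1, \dots, b_d \in \ZZ_{\ge 0}$, let $N_m(b_1, \dots, b_d)$ be the number of points $\omega$ in the box $\prod_{i=1}^d \{0, 1, \dots, b_i\}$ with $\omega_1 + \cdots + \omega_d = m$.

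\begin{lemma} \label{lem:box}
If $b_1, \dots, b_d, s \in \ZZ_{\ge 0}$ and $b_1 + \cdots + b_d \le ds$, then $N_m(b_1, \dots, b_d) \le N_m(s, \dots, s)$ for every $m$.
\end{lemma}

\begin{proof}
By enlarging the box, assume that $b_1 + \cdots + b_d = ds$.
If the $b_i$ are not all equal to $s$, then without loss of generality $b_1 < s < b_2$.
Replace $(b_1, b_2)$ by $(b_1 + 1, b_2 - 1)$.
The box loses its points with $\omega_2 = b_2$, and the map
\[
(\omega_1, b_2, \omega_3, \dots, \omega_d) \longmapsto (b_1 + 1, \ \omega_1 + b_2 - b_1 - 1, \ \omega_3, \dots, \omega_d)
\]
sends them injectively to points that the box gains, preserving the sum of the coordinates.
So $N_m$ does not decrease.
After finitely many such moves, every $b_i$ equals $s$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Let $t$ be a positive integer, and set $n = dJt$ and $s = Lt$, so that $nL = dsJ$.
Start with the space $V$ of all polynomials of degree at most $n$, and repeat the following step as long as $V \ne 0$.

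Summing \cref{lem:line} over all lines gives
\[
\sum_{p \in \cJ} \sum_{\ell \ni p} (m_p - m_\ell) \le nL = dsJ.
\]
Hence there is a joint $p$, with lines $\ell_1, \dots, \ell_d$, at which the numbers $b_i = m_p - m_{\ell_i}$ have sum at most $ds$.
Write $m = m_p$, and take coordinates with origin $p$ and axes $\ell_1, \dots, \ell_d$.
If a monomial $x_1^{\omega_1} \cdots x_d^{\omega_d}$ of degree $m$ occurs in a member of $V$, then for each $i$ we have $m - \omega_i = \sum_{j \ne i} \omega_j \ge m_{\ell_i}$, that is, $\omega_i \le b_i$.
By \cref{lem:box}, the number of such monomials is at most $N_m(s, \dots, s)$.
Requiring their coefficients to be zero cuts out the proper subspace $V \cap I_p^{m+1}$ of $V$, whose codimension is therefore at most $N_m(s, \dots, s)$.
Replace $V$ by this subspace.

The dimension drops at every step, so we eventually reach $V = 0$.
No pair $(p, m)$ is used twice, since after its first use $V$ stays inside $I_p^{m+1}$.
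Adding up the codimensions, we obtain
\[
\frac{n^d}{d!} \le \binom{n+d}{d} \le \sum_{p \in \cJ} \sum_{m \ge 0} N_m(s, \dots, s) = J (s+1)^d.
\]
Thus $(dJt)^d \le d!\, J (Lt + 1)^d$.
Dividing by $t^d$ and letting $t \to \infty$ gives $d^d J^{d-1} \le d!\, L^d$, which rearranges to the stated bound.
\end{proof}

\begin{remark}
Summed over $m$, \cref{lem:box} is the AM--GM inequality $\prod_i (b_i + 1) \le (s+1)^d$.
That inequality suffices when each joint has a single box, as in~\cite{YZ23}, where the variational problem is used to select the boxes.
Here a joint may receive a different box at every visit.
Each visit uses a different degree, so the degree-by-degree inequality lets us charge all the visits to the same cube.
\end{remark}

\end{document}
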